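\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\title{On the nilpotent functions on the arc space of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
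\maketitle

\begin{abstract}
Let $\gamma$ be an arc on a reduced complex curve, of degree $N$ over the normalization of a branch with $\delta$-invariant $\delta$. Bourqui and Sebag asked how the Drinfeld--Grinberg--Kazhdan model of $\gamma$, and in particular its nilpotency index, is related to the singularity. We prove that this index is at most $N\delta+1$, and that for a plane branch equality holds if and only if the branch is quasi-homogeneous. In that case the model is Cohen--Macaulay and its multiplicity is the $N$-th power of a rational Catalan number.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a reduced complex algebraic curve, and $X_\infty$ its arc scheme. We fix a non-constant arc $\gamma:\Spec\C[[t]]\to X$. It runs along one formal branch of $X$. We write $\cO$ for the complete local ring of this branch, $\C[[s]]$ for its normalization, $a$ for its multiplicity, and $\delta=\dim\C[[s]]/\cO$. The order of vanishing $N$ of $s$ along $\gamma$ is called the \emph{degree} of $\gamma$. Arcs of degree one are called \emph{primitive}.

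By the theorem of Grinberg--Kazhdan and Drinfeld \cite{GK,Dr}, the formal neighborhood of $\gamma$ in $X_\infty$ is isomorphic to
\[
\Spf S\times(\Spf\C[[u]])^{\mathbb N}
\]
for some complete Noetherian local ring $S$, called a \emph{finite formal model} of $\gamma$. By a cancellation theorem of Gabber (see \cite{BS1}), any two models become isomorphic after adjoining finitely many formal variables. Hence the multiplicity $e(\gamma)$ of $S$, the Cohen--Macaulay property, and the \emph{nilpotency index}
\[
\nu(\gamma)=\min\{r\geq1\mid(\operatorname{nil}S)^r=0\}
\]
depend only on $\gamma$.

Bourqui and Sebag \cite{BS1,BS2} introduced the nilpotency index. They raised the problem of relating it, and the model itself, to the classical invariants of the singularity, with the generalized cusps $y^a=x^b$ as the basic test case. In this paper we solve the problem for all arcs on these curves. We also show that the nilpotency index singles them out among plane branches. Our main result is the following.

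\begin{theorem}\label{thm:plane}
Suppose that the branch is singular and planar, with Tjurina number $\tau$. Then
\[
\nu(\gamma)\leq N(\tau-\delta)+1\leq N\delta+1.
\]
We have $\nu(\gamma)=N\delta+1$ if and only if the branch is quasi-homogeneous, that is, isomorphic to $y^a=x^b$ with $\gcd(a,b)=1$. In this case the finite formal models of $\gamma$ are Cohen--Macaulay, and
\[
\nu(\gamma)=\frac{N(a-1)(b-1)}2+1,\qquad e(\gamma)=\Cat(a,b)^N,
\]
where $\Cat(a,b)=\frac1{a+b}\binom{a+b}a$ is the rational Catalan number.
\end{theorem}

The closest earlier work is \cite{BS1,BS2}. There the model of a primitive arc on $y^2=x^{2k+1}$ is shown to be $\C[z]/(z^{k+1})$, equations are given for primitive arcs on $y^a=x^b$, and nilpotency indices are computed in examples. The embedding codimension of finite formal models is studied in \cite{CdFD}. As far as we know, neither the formula for $\nu(\gamma)$ on $y^a=x^b$ nor a bound in terms of $\delta$ had been proved.

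For $y^a=x^b$, the rings that we find as models have appeared in other contexts. For $N=1$ they occur in \cite{FGS}, and they were identified in \cite{Go} with spherical parts of modules over rational Cherednik algebras. The modules corresponding to $N>1$ are studied in \cite{EGL}, and we deduce the Cohen--Macaulay statement from a theorem of that paper. The upper bound on $\nu(\gamma)$ is independent of this theory, and it has a version for every curve.

\begin{theorem}\label{thm:general}
For a branch of any embedding dimension,
\[
N(a-1)+1\leq\nu(\gamma)\leq N\delta+1,\qquad 2^{N(a-1)}\leq e(\gamma)\leq2^{N\delta}.
\]
Moreover, $e(\gamma)=e(\gamma_1)^N$, where $\gamma_1$ is a primitive arc on the same branch.
\end{theorem}

All four bounds are attained by $\cO=\C+s^a\C[[s]]$, for which $\delta=a-1$.

The proofs proceed in three steps. First, a deformation of $\gamma$ lifts to the normalization as a Laurent series in $t$, and the coefficients of its polar part generate the nilradical of the model. Second, the model is finite over a space of polynomials of degree $N$. Over a polynomial with simple roots it splits into $N$ copies of the primitive model, so lower bounds reduce to the case $N=1$. Third, a Wronskian identity shows that the polar coefficients satisfy, to leading order, the relations of a Weyl module for $\mathfrak{sl}_2[t]$. This gives upper bounds over the most degenerate polynomial $t^N$. The Tjurina number enters because a Laurent series whose derivative has no pole has no pole itself.

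The multiplicity also detects quasi-homogeneity.

\begin{corollary}\label{cor:onepair}
If the branch is singular and planar with semigroup of values $\langle a,b\rangle$, then $e(\gamma)\leq\Cat(a,b)^N$. Equality holds if and only if the branch is quasi-homogeneous.
\end{corollary}

In particular, neither $\nu(\gamma)$ nor $e(\gamma)$ is determined by $N$ and the equisingularity class. We do not obtain the exact value of $\nu(\gamma)$ for an arbitrary branch; Question~\ref{q:exact} proposes one.

The paper is organized as follows. In Section~\ref{sec:models} we construct the models and prove the product formula. In Section~\ref{sec:weyl} we compare them with Weyl modules and prove Theorem~\ref{thm:general}. In Section~\ref{sec:plane} we turn to plane branches and prove Theorem~\ref{thm:plane} and Corollary~\ref{cor:onepair}.

\section{Formal models of arcs}\label{sec:models}

\subsection{Definitions}
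In this section, we write down an explicit finite formal model. We choose $s$ so that $s^a\in\cO$, and then $t$ so that $\gamma$ is given by $s=t^N$. Note that $s^M\C[[s]]\subset\cO$ for all large $M$.

A \emph{test ring} is a local $\C$-algebra $A$ with residue field $\C$ and nilpotent maximal ideal $\fm_A$. The formal neighborhood of $\gamma$ is the functor sending $A$ to the set $\mathrm{Def}_\gamma(A)$ of morphisms $\Spec A[[t]]\to X$ that reduce to $\gamma$. A Laurent series is \emph{regular} if it has no negative powers of the variable. We write $[t^i]F$ for the coefficient of $t^i$ in $F$.

Put $n=aN$, and let $P=\C[f_2,\dots,f_n]$, where $f_i$ has weight $i$. Consider
\[
x(t)=t^n+f_2t^{n-2}+\dots+f_n,\qquad
\phi(t)=x(t)^{1/a}=t^N\bigl(1+f_2t^{-2}+\dots+f_nt^{-n}\bigr)^{1/a}.
\]
We expand $\phi$ in powers of $t^{-1}$ and write
\[
\phi=h+\eps,\qquad h=t^N+h_2t^{N-2}+\dots+h_N,\qquad\eps=\sum_{j\geq1}\eps_jt^{-j}.
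\]
For $2\leq i\leq n$, the coefficient $[t^{N-i}]\phi$ is $f_i/a$ plus a polynomial in $f_2,\dots,f_{i-1}$. So $h_2,\dots,h_N,\eps_1,\dots,\eps_{n-N}$ freely generate $P$.

\begin{definition}
Let $I\subset P$ be the ideal generated by the coefficients of the negative powers of $t$ in the series $g(\phi)$, for $g\in\cO\cap\C[s]$. We put $R_N=P/I$ and let $S_N$ be its completion at the origin. We also put $B=\C[h_2,\dots,h_N]$, and we let $\fn$ be the ideal of $R_N$, or of $S_N$, generated by all the $\eps_j$.
\end{definition}

Modulo $\eps_1,\dots,\eps_{n-N}$ we have $x=\phi^a=h^a+O(t^{-1})$, so $x=h^a$ and $\phi=h$. Hence the ideal of $P$ generated by these elements contains $I$ and every $\eps_j$. It follows that $R_N/\fn=B$.

\begin{proposition}\label{prop:model}
The ring $S_N$ is a finite formal model of $\gamma$. Its points with values in a test ring $A$ are the series $\phi\in t^N+t^{N-2}\fm_A[t^{-1}]$ such that $g(\phi)$ is regular for all $g\in\cO$.
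\end{proposition}

\begin{proof}
An element of $\mathrm{Def}_\gamma(A)$ is a local homomorphism $\psi:\widehat{\cO}_{X,\gamma(0)}\to A[[t]]$ lifting $\gamma$. Let $\mathfrak p$ be the minimal prime of the branch. Since the source is reduced, some $g\notin\mathfrak p$ annihilates $\mathfrak p$. A series with nonzero reduction is invertible in $A((t))$. Applying this to $\psi(g)$ gives $\psi(\mathfrak p)=0$.

For the same reason $\psi$ extends from $\cO$ to its fraction field $\C((s))$. Put $\phi=\psi(s)\in t^N+\fm_A((t))$. Any such series satisfies $\phi^j\to0$ in the $t$-adic topology, and $\psi(g)=g(\phi)$ by continuity. Thus
\[
\mathrm{Def}_\gamma(A)=\{\phi\in t^N+\fm_A((t))\mid g(\phi)\text{ is regular for all }g\in\cO\}.
\]
It suffices to impose the condition for $g\in\cO\cap\C[s]$, since it is automatic when $g$ has large order.

The group of substitutions $t\mapsto\sigma(t)\in t+\fm_A[[t]]$ acts on this set. For $i\geq1$ and $\eta\in\fm_A^i[[t]]$,
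\begin{equation}\label{eq:subst}
\phi(\sigma+\eta)\equiv\phi(\sigma)+Nt^{N-1}\eta\pmod{\fm_A^{i+1}}.
\end{equation}
By induction on $i$, for each $\phi\in t^N+\fm_A((t))$ there is a unique $\sigma$ with $\phi(\sigma)\in t^N+t^{N-2}\fm_A[t^{-1}]$. We call $\phi(\sigma)$ the \emph{normal form} of $\phi$. So $\mathrm{Def}_\gamma(A)$ is, naturally in $A$, the product of $\fm_A[[t]]$ and the set of its elements in normal form.

If $\phi$ is in normal form and $\phi^a$ is regular, then $\phi^a=t^n+f_2t^{n-2}+\dots+f_n$ with $f_i\in\fm_A$. Moreover, $\phi$ is the unique $a$-th root of this polynomial congruent to $t^N$. Hence the elements of $\mathrm{Def}_\gamma(A)$ in normal form are exactly the $A$-points of $S_N$.
\end{proof}

\begin{lemma}\label{lem:nil}
The ideal $\fn$ is the nilradical of $R_N$ and of $S_N$. In particular, $R_N$ is a finite $B$-module, and $R_1=S_1$ is a finite-dimensional local algebra.
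\end{lemma}

\begin{proof}
At a closed point of $\Spec R_N$, the series $\phi^M$ and $\phi^{M+1}$ are polynomials for large $M$. So $\phi$ is a rational function that is integral over $\C[t]$, and hence $\eps=0$. Therefore $\fn$ is nilpotent. The quotients of $R_N$ and $S_N$ by $\fn$ are $B$ and its completion, which are reduced.
\end{proof}

\subsection{A product formula for the multiplicity}
We now relate arcs of degree $N$ to primitive arcs. The scheme $\Spec R_N$ parametrizes maps from the whole affine line, and such a map can be studied separately at each preimage of the singular point. Spaces of maps are used as models of arc spaces in a similar way in \cite{BNS}.

\begin{proposition}\label{prop:factor}
Let $h^0$ be a closed point of $\Spec B$, viewed as a polynomial, and suppose that it has simple roots. Let $\widehat B_{h^0}$ be the completed local ring at $h^0$. There is an isomorphism of $\widehat B_{h^0}$-algebras
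\[
R_N\otimes_B\widehat B_{h^0}\cong\widehat B_{h^0}\otimes_\C R_1^{\otimes N}.
\]
\end{proposition}

\begin{proof}
Both sides are complete local rings, so it suffices to compare their points with values in an Artinian test ring $A$. Let
\[
E=\{\eta\in\C[t,1/h^0]\mid\eta=O(t^{N-2})\text{ at }\infty\},\qquad
E'=\C[t]_{\leq N-2}\oplus\bigl(v^{-1}\C[v^{-1}]\bigr)^{N}.
\]
We use $v=h^0(t)$ as a formal coordinate at each of the roots $t_1,\dots,t_N$ of $h^0$. Taking the polynomial part and the $N$ polar parts defines an isomorphism $\pi:E\to E'$.

Let $\phi\in h^0+\fm_A\otimes E$, and let $h$ be its polynomial part. The expansion of $\phi$ at $t_i$ lies in $v+\fm_A((v))$. Let $\phi_i$ be its normal form. We obtain a map
\[
\Pi:h^0+\fm_A\otimes E\longrightarrow(h^0,v,\dots,v)+\fm_A\otimes E',\qquad\phi\mapsto(h,\phi_1,\dots,\phi_N),
\]
which is natural in $A$. If $J\subset\fm_A$ is an ideal with $\fm_AJ=0$ and $\eta\in J\otimes E$, then $\Pi(\phi+\eta)=\Pi(\phi)+\pi(\eta)$. Indeed, as in \eqref{eq:subst}, the regular part of $\eta$ at $t_i$ is removed by a substitution, which leaves the polar part unchanged. By induction on the length of $A$, the map $\Pi$ is bijective.

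An $A$-point of $R_N$ centered over $h^0$ has $x\equiv(h^0)^a$ modulo $\fm_A$. The binomial series for
\[
\phi=h^0\Bigl(1+\frac{x-(h^0)^a}{(h^0)^a}\Bigr)^{1/a}
\]
is then finite, so $\phi\in h^0+\fm_A\otimes E$. Hence these $A$-points are the elements $\phi\in h^0+\fm_A\otimes E$ for which every $g(\phi)$, $g\in\cO\cap\C[s]$, is a polynomial. This means that $g(\phi)$ has no pole at any $t_i$. Equivalently, each $\phi_i$ is an $A$-point of $R_1$.
\end{proof}

\begin{corollary}\label{cor:factor}
We have
\[
e(\gamma)=\operatorname{rank}_BR_N=(\dim R_1)^N,\qquad\nu(\gamma)-1\geq N(\nu(\gamma_1)-1).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:nil}, $S_N=R_N\otimes_B\widehat B_0$, where $\widehat B_0=\C[[h_2,\dots,h_N]]$. The ring $S_N/\fn$ is regular. So the multiplicity of $S_N$ is its length at the generic point, which is its rank over $\widehat B_0$. Proposition~\ref{prop:factor} computes this rank.

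Put $r=N(\nu(\gamma_1)-1)$. The $r$-th power of the maximal ideal of $R_1^{\otimes N}$ is nonzero. By the same proposition, the $B$-module $\fn^r$ has positive rank. Its completion at the origin is therefore nonzero.
\end{proof}

\section{Weyl modules}\label{sec:weyl}

For $d\geq0$, put $w(u)=\sum_{j\geq1}w_ju^j$ and
\[
W(d)=\C[w_1,w_2,\dots]\big/\bigl([u^l]\,w(u)^r\ :\ r\geq1,\ l>d\bigr).
\]
We grade this ring by giving each $w_j$ degree one. It is the ring that Chari and Pressley use to describe the Weyl module of highest weight $d$ for $\mathfrak{sl}_2$, and they prove in \cite[Section~6]{CP} that
\begin{equation}\label{eq:CP}
\dim W(d)=2^d.
\end{equation}
The next lemma also follows from their work. We include a short proof in the style of \cite{FS}.

\begin{lemma}\label{lem:top}
The ring $W(d)$ vanishes in degrees greater than $d$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a nonzero linear form on the component of degree $r\geq1$. Then $F(u_1,\dots,u_r)=\lambda(w(u_1)\cdots w(u_r))$ is a nonzero symmetric polynomial divisible by $u_1\cdots u_r$. Choose $j$ maximal such that
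\[
G=F(u,\dots,u,u_{j+1},\dots,u_r)\neq0.
\]
By maximality and symmetry, $G$ is divisible by $u^j\prod_{i>j}(u-u_i)$. So $\deg_uG\geq r$. The relations on $w(u)^j$ give $\deg_uG\leq d$.
\end{proof}

\subsection{Wronskians and the upper bound}
In this subsection, we show that the $\eps_j$ satisfy the relations of $W(N\delta)$ to leading order. In fact $\delta$ can be replaced by a number that is sometimes smaller.

\begin{definition}
Let $\cO^\sharp$ be the smallest subalgebra of $\C[[s]]$ that contains $\cO$ and is closed under the operation $(g_1,g_2)\mapsto\int g_1\,dg_2$. Put $\delta^\sharp=\dim\C[[s]]/\cO^\sharp\leq\delta$.
\end{definition}

\begin{lemma}\label{lem:sharp}
If $\phi\in\mathrm{Def}_\gamma(A)$, then $g(\phi)$ is regular for all $g\in\cO^\sharp$.
\end{lemma}

\begin{proof}
The series $g\in\C[[s]]$ for which $g(\phi)$ is regular form a subalgebra containing $\cO$. Suppose that $g_1,g_2$ belong to it and $dg=g_1\,dg_2$. Then $\frac d{dt}g(\phi)=g_1(\phi)\frac d{dt}g_2(\phi)$ is regular. Since $A$ contains $\mathbb Q$, the series $g(\phi)$ is regular too.
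\end{proof}

\begin{theorem}\label{thm:weyl}
Let $\fm$ be the maximal ideal of $S_N$. The assignment $w_j\mapsto\eps_j$ defines a surjection of graded rings
\[
W(N\delta^\sharp)\longrightarrow\bigoplus_{r\geq0}\fn^r/\fm\fn^r.
\]
Consequently $\nu(\gamma)\leq N\delta^\sharp+1$, and $S_N$ is generated by at most $2^{N\delta^\sharp}$ elements as a $\widehat B_0$-module.
\end{theorem}

\begin{proof}
Let $0=k_0<k_1<\cdots$ be the orders of the nonzero elements of $\cO^\sharp$, and choose $g_i\in\cO^\sharp$ of order $k_i$. Exactly $\delta^\sharp$ nonnegative integers are missing from this sequence, so $k_r-r\leq\delta^\sharp$ for all $r$.

Fix $r\geq1$. We claim that there are $c_0,\dots,c_r\in\C[[s]]$ such that
\begin{equation}\label{eq:wr}
\sum_{i=0}^rc_ig_i^{(j)}=0\quad(0\leq j<r),\qquad\sum_{i=0}^rc_ig_i^{(r)}=r!\,s^{\delta^\sharp}.
\end{equation}
The Wronskian of $m$ power series of distinct orders has order equal to the sum of these orders minus $\binom m2$, because its leading coefficient is a nonzero multiple of a Vandermonde determinant. Hence
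\[
\tilde c_i=(-1)^{r-i}\,\frac{\Wr(g_0,\dots,\widehat{g_i},\dots,g_r)}{\Wr(g_0,\dots,g_{r-1})}
\]
has order $k_r-k_i\geq0$. By cofactor expansion, $\sum_i\tilde c_ig_i^{(j)}$ vanishes for $j<r$. For $j=r$ it equals $\Wr(g_0,\dots,g_r)/\Wr(g_0,\dots,g_{r-1})$, which has order $k_r-r\leq\delta^\sharp$. Multiplying the $\tilde c_i$ by a common power series gives \eqref{eq:wr}.

Now take $A=S_N/\fm^M$ and the tautological point $\phi=h+\eps$. The polynomial $h$ lies in the maximal ideal of $A[[t]]$, and $\eps$ is nilpotent. Taylor's formula and \eqref{eq:wr} give
\[
\sum_{i=0}^rc_i(h)\,g_i(\phi)=h^{\delta^\sharp}\eps^r+\sum_{j>r}\frac{\eps^j}{j!}\sum_{i=0}^rc_i(h)\,g_i^{(j)}(h).
\]
The left side is regular by Lemma~\ref{lem:sharp}. Since $h\equiv t^N$ modulo $\fm$, the right side is congruent to $t^{N\delta^\sharp}\eps^r$ modulo $\fm\fn^r$. Thus $[t^{-l}]\eps^r\in\fm\fn^r+\fm^M$ for every $l>N\delta^\sharp$ and every $M$. By Krull's intersection theorem, $[t^{-l}]\eps^r\in\fm\fn^r$.

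These are the defining relations of $W(N\delta^\sharp)$, with $u=t^{-1}$. So the map is well defined. It is surjective because the $\eps_j$ generate $\fn$.

By Lemma~\ref{lem:top}, $\fn^r=\fm\fn^r$ for $r=N\delta^\sharp+1$. Nakayama's lemma then gives $\fn^r=0$. Finally, each $\fn^r/\fn^{r+1}$ is generated over $\widehat B_0=S_N/\fn$ by $\dim\fn^r/\fm\fn^r$ elements. The last assertion therefore follows from \eqref{eq:CP}.
\end{proof}

\subsection{Monomial branches and the lower bound}
Suppose that $\cO=\C[[s^j:j\in\Gamma]]$ for a numerical semigroup $\Gamma$. A \emph{semimodule} is a subset $\Delta\subset\mathbb Z_{\geq0}$ with $0\in\Delta$ and $\Delta+\Gamma\subset\Delta$. We bound $\dim R_1$ from below by comparing $R_1$ with the ring of functions on the set of semimodules. For $\Gamma=\langle a,b\rangle$, this deformation of $R_1$ appears in \cite{OY}.

\begin{lemma}\label{lem:semimod}
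For a monomial branch, $\dim R_1$ is at least the number of semimodules.
\end{lemma}

\begin{proof}
Write $\phi=t\exp(-\sum_{m\geq2}q_mt^{-m}/m)$, and let $Q=\C[q_2,q_3,\dots]$, where $q_m$ has weight $m$. Then $R_1$ is the quotient of $Q$ by the elements
\begin{equation}\label{eq:monrel}
[u^i]\exp\Bigl(-j\sum_{m\geq2}\frac{q_mu^m}m\Bigr),\qquad j\in\Gamma,\ i>j.
\end{equation}
Indeed, the relations with $j=a$ define $P$, and the others generate $I$.

For a semimodule $\Delta$, the sum $\sum_{k\in\Delta}e^{kz}$ is a rational function of $e^z$, with a simple pole of residue $-1$ at $z=0$. So there are unique numbers $\kappa$ and $q_m(\Delta)$ such that
\[
e^{\kappa z}\sum_{k\in\Delta}e^{kz}=-\frac1z\Bigl(1+\sum_{m\geq2}q_m(\Delta)\frac{z^m}{m!}\Bigr).
\]
The $q_m(\Delta)$ determine the set $\Delta+\kappa$, and hence $\Delta$. In this way the semimodules become distinct points of $\Spec Q$. Let $J$ be the ideal of this finite set.

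For $j\in\Gamma$, the set $\Delta_j=\Delta\setminus(\Delta+j)$ has $j$ elements, and
\[
\sum_{k\in\Delta_j}e^{(k+\kappa)z}=\frac{e^{jz}-1}z\Bigl(1+\sum_{m\geq2}q_m(\Delta)\frac{z^m}{m!}\Bigr).
\]
Put $q_1=0$. For $m\geq1$, the $m$-th power sum of $\Delta_j+\kappa$ is therefore the value at $\Delta$ of a polynomial $jq_m+(\text{terms of lower weight})$ that does not depend on $\Delta$.

The $i$-th elementary symmetric function of $\Delta_j+\kappa$ vanishes for $i>j$. Expressing it through power sums, we obtain an element of $J$ of weight at most $i$ whose part of weight $i$ is \eqref{eq:monrel}. So $R_1$ surjects onto the associated graded ring of $Q/J$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
Let $\cO=\C+s^a\C[[s]]$. Then $\dim R_1=2^{a-1}$ and $\nu(\gamma_1)=a$. Moreover, $S_N$ is Cohen--Macaulay for every $N$.
\end{proposition}

\begin{proof}
Here $\delta^\sharp=\delta=a-1$, and there are $2^{a-1}$ semimodules. By Lemma~\ref{lem:semimod} and \eqref{eq:CP}, the surjection of Theorem~\ref{thm:weyl} is an isomorphism for $N=1$.

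Give $w_j$ weight $j$. The relations of $W(a-1)$ are then homogeneous of weight at least $a$, so $w_1^{a-1}\neq0$. Together with Lemma~\ref{lem:top}, this gives $\nu(\gamma_1)=a$.

For any $N$, the $\widehat B_0$-module $S_N$ has rank $2^{N(a-1)}$ by Corollary~\ref{cor:factor}. It is generated by the same number of elements by Theorem~\ref{thm:weyl}, so it is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The product formula is part of Corollary~\ref{cor:factor}. The upper bounds follow from that corollary and Theorem~\ref{thm:weyl}.

A branch of multiplicity $a$ satisfies $\cO\subset\C+s^a\C[[s]]$. So its ring $R_1$ surjects onto the one in Proposition~\ref{prop:ordinary}. This proves the lower bounds for $N=1$, and Corollary~\ref{cor:factor} extends them to all $N$.
\end{proof}

\section{Plane branches and rational Cherednik algebras}\label{sec:plane}

\subsection{The quasi-homogeneous case}
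In this subsection, $\cO=\C[[s^a,s^b]]$ with $2\leq a<b$ coprime. Thus $2\delta=(a-1)(b-1)$. The ideal $I$ is generated by the polynomials
\[
\rho_i=[t^{-i-1}]\,x(t)^{b/a},\qquad i\geq0,
\]
and $\rho_i$ is homogeneous of weight $bN+i+1$.

Write $x(t)=\prod_{i=1}^n(t-z_i)$. Then $P=\C[\fh]^{\fS_n}$, where $\fh=\{z\in\C^n\mid\sum z_i=0\}$. The rational Cherednik algebra of $(\fS_n,\fh)$ with parameter $c=b/a$ acts on $\C[\fh]$. It is generated by $\C[\fh]$, by $\fS_n$, and by the Dunkl operators
\[
D_\xi=\partial_\xi-c\sum_{i<j}\frac{\xi_i-\xi_j}{z_i-z_j}\bigl(1-(i\,j)\bigr),\qquad\xi\in\fh.
\]
We use the following published results.
\begin{enumerate}
\item[(a)] The polynomials $\theta_i=[t^{-1}]\,x(t)^{c}/(t-z_i)$, which have degree $bN$, are killed by all the $D_\xi$ \cite{Du,CE}. Hence $L=\C[\fh]/(\theta_1,\dots,\theta_n)$ is a nonzero module in category O.
\item[(b)] The smallest support of a nonzero module in category O is the locus where the $z_i$ split into $N$ groups of $a$ equal coordinates \cite{BE,Wi}. A module with this support is a Cohen--Macaulay $\C[\fh]$-module of dimension $N-1$ \cite[Theorem~1.2]{EGL}.
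\item[(c)] Let $\xi$ run over an orthonormal basis of $\fh$. The operators $\mathbf e=\frac12\sum z_i^2$ and $\mathbf f=-\frac12\sum D_\xi^2$ generate a copy of $\mathfrak{sl}_2$. The polynomial $1$ is a lowest weight vector, of weight $\frac{n-1}2-c\binom n2$ \cite{BEG}.
\end{enumerate}

The next statement is a form of the description of spherical parts in \cite{Go,EGL}. We give the short computation for completeness.

\begin{proposition}\label{prop:spherical}
We have $R_N=L^{\fS_n}$, and $I$ is generated by $\rho_0,\dots,\rho_{n-2}$.
\end{proposition}

\begin{proof}
Put $\Theta_j=\sum_iz_i^j\theta_i$. By averaging, an invariant element of the ideal $(\theta_1,\dots,\theta_n)$ is the symmetrization of $g\theta_1$ for some $g\in\C[\fh]^{\fS_{n-1}}=\bigoplus_{j<n}Pz_1^j$. So the invariant part of this ideal is generated by $\Theta_0,\dots,\Theta_{n-1}$.

With $p_l=\sum_iz_i^l$ we have
\[
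\sum_i\frac{z_i^j}{t-z_i}=t^j\,\frac{x'(t)}{x(t)}-\sum_{l=0}^{j-1}p_lt^{j-1-l}.
\]
We multiply by $x^c$, take the coefficient of $t^{-1}$, and integrate by parts. This gives $\Theta_0=0$ and
\[
\Theta_j=-\Bigl(n+\frac jc\Bigr)\rho_{j-1}-\sum_{l=1}^{j-1}p_l\,\rho_{j-1-l}\qquad(j\geq1).
\]
The system is triangular with nonzero diagonal. Hence $(\Theta_1,\dots,\Theta_j)=(\rho_0,\dots,\rho_{j-1})$ for every $j$, and both assertions follow.
\end{proof}

\begin{theorem}\label{thm:qh}
The ring $R_N$ is a free $B$-module of rank $\Cat(a,b)^N$, and $\nu(\gamma)=N\delta+1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:spherical} and Lemma~\ref{lem:nil}, the module $L$ is finite over $B$. Its support is the locus where $x(t)$ is an $a$-th power. By (b), $L$ is a graded Cohen--Macaulay module of dimension $N-1$, so it is free over $B$. Its graded direct summand $R_N=L^{\fS_n}$ is then free as well.

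Now let $N=1$. The finite-dimensional algebra $R_1$ has generators of weights $2,\dots,a$ and relations of weights $b+1,\dots,b+a-1$. It is therefore a complete intersection, of dimension
\[
\frac{(b+1)\cdots(b+a-1)}{a!}=\Cat(a,b).
\]
By (c), the vector $1\in L$ has weight $\frac{a-1}2-\frac ba\binom a2=-\delta$. Hence $\mathbf f^\delta\mathbf e^\delta\cdot1=(\delta!)^2\neq0$ in $L$. Since $\mathbf e=-f_2$, we conclude that
\begin{equation}\label{eq:lefschetz}
f_2^{\,\delta}\neq0\quad\text{in }R_1.
\end{equation}

For general $N$, Corollary~\ref{cor:factor} now gives the rank and the inequality $\nu(\gamma)\geq N\delta+1$. The opposite inequality follows from Theorem~\ref{thm:weyl}.
\end{proof}

\begin{example}
Take the arc $(t^4,t^6)$ on the cusp $y^2=x^3$. Write $h=t^2-z$ and $x=h^2+\alpha t+\beta$. Expanding $x^{3/2}$ gives
\[
S_2=\C[[z,\alpha,\beta]]/(\alpha\beta,\ \beta^2+z\alpha^2,\ \alpha^3).
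\]
This ring is free over $\C[[z]]$ with basis $1,\alpha,\beta,\alpha^2$. So $e(\gamma)=4$ and $\nu(\gamma)=3$. Unlike the primitive model, it is not Gorenstein.
\end{example}

\subsection{The general case}
We now allow any singular plane branch. We use two classical facts \cite{Ber,Za}. First,
\begin{equation}\label{eq:berger}
\dim\bigl(\C[[s]]\,ds\big/\cO\,d\cO\bigr)=\tau-\delta.
\end{equation}
Second, $\tau\leq2\delta$, with equality if and only if the branch is quasi-homogeneous.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The space $d\cO^\sharp$ contains $\cO\,d\cO$ and has codimension $\delta^\sharp$ in $\C[[s]]\,ds$. So $\delta^\sharp\leq\tau-\delta$ by \eqref{eq:berger}. Theorem~\ref{thm:weyl} gives $\nu(\gamma)\leq N(\tau-\delta)+1$. If the branch is not quasi-homogeneous, this number is smaller than $N\delta+1$. If it is quasi-homogeneous, Theorem~\ref{thm:qh} and Corollary~\ref{cor:factor} give the remaining assertions.
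\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onepair}]
By Corollary~\ref{cor:factor} we may take $N=1$. Let $\operatorname{in}(I)$ be the ideal generated by the lowest weight parts of the elements of $I$. Then $\dim R_1=\dim P/\operatorname{in}(I)$.

The ring $\cO\cap\C[s]$ contains an element $s^b+(\text{higher terms})$. So $\operatorname{in}(I)$ contains all the $\rho_i$, and $\dim R_1\leq\Cat(a,b)$. Equality holds for a quasi-homogeneous branch by Theorem~\ref{thm:qh}. For any other branch, Theorem~\ref{thm:plane} gives $f_2^{\,\delta}\in I$. By \eqref{eq:lefschetz}, this element is not in the ideal generated by the $\rho_i$, so the inequality is strict.
\end{proof}

The bound $N(\tau-\delta)+1$ is also attained by a branch that is not quasi-homogeneous.

\begin{example}\label{ex:E12}
Let $x=s^3$ and $y=s^7+s^8$, so that $\delta=6$ and $\tau=11$. Since
\[
10\int y\,dx-3xy=-\tfrac3{11}s^{11},
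\]
we have $s^{11}\in\cO^\sharp$. Take $N=1$ and $x(t)=t^3+pt+q$. Up to nonzero scalars, $\rho_0$, $\rho_1$ and $[t^{-1}]\phi^{11}$ are
\[
p^4-18pq^2,\qquad3q^3-2p^3q,\qquad2p^6+45q(3q^3-2p^3q).
\]
The ring $\C[p,q]/(\rho_0,\rho_1)$ has dimension $12$, and its top weight space is spanned by $p^6$. So $\dim R_1\leq11$.

For the opposite inequality, put $\sigma_i=[t^{-i-1}](\phi^7+\phi^8)$. This is $\rho_i$ plus a term of weight $9+i$, and the $\sigma_i$ define $S_1$ by Proposition~\ref{prop:model}. We have $3\sigma_2+p\sigma_0=[t^{-1}]\,y(\phi)x'(t)=0$. For $i\geq3$ we have $\rho_i\in(\rho_0,\rho_1)$. So modulo $(\sigma_0,\sigma_1)$, the element $\sigma_i$ is congruent to one of weight $9+i\geq12$.

Hence $S_1$ surjects onto the quotient of $\C[[p,q]]$ by $\sigma_0$, $\sigma_1$ and all monomials of weight at least $12$. Since $\rho_0,\rho_1$ is a regular sequence, the associated graded ring of this quotient is $\C[p,q]/(\rho_0,\rho_1,p^6)$. Thus $\dim R_1=11$ and $p^5\neq0$. By Corollary~\ref{cor:factor} and Theorem~\ref{thm:plane}, an arc of degree $N$ on this branch has
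\[
\nu(\gamma)=5N+1,\qquad e(\gamma)=11^N.
\]
On the equisingular branch $y^3=x^7$, the values are $6N+1$ and $12^N$.
\end{example}

\begin{remark}
Let $C$ be a projective rational curve whose only singularity is the given branch. Then $\Spec R_1$ is the scheme of deformations of the normalization map $\mathbb P^1\to C$, with $C$ fixed, modulo automorphisms of $\mathbb P^1$. Its length is compared in \cite{FGS} with the Euler number of the compactified Jacobian of $C$, and for $y^a=x^b$ both equal $\Cat(a,b)$. In Example~\ref{ex:E12} the length is $11$, while the Euler number is $12$ by \cite{Pi}. So the two numbers need not agree without quasi-homogeneity. Our proofs do not use this comparison.
\end{remark}

We conclude with a question that we leave open. The answer is positive for quasi-homogeneous plane branches, for the branches of Proposition~\ref{prop:ordinary}, and for Example~\ref{ex:E12}. By Corollary~\ref{cor:factor} and Theorem~\ref{thm:weyl}, it suffices to treat primitive arcs.

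\begin{question}\label{q:exact}
Is $\nu(\gamma)=N\delta^\sharp+1$ for every non-constant arc on a reduced complex curve?
\end{question}

\begin{thebibliography}{CdFD}

\bibitem[BEG]{BEG} Y.~Berest, P.~Etingof, V.~Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003).

\bibitem[Ber]{Ber} R.~Berger, \emph{Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. 81 (1963).

\bibitem[BE]{BE} R.~Bezrukavnikov, P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).

\bibitem[BS1]{BS1} D.~Bourqui, J.~Sebag, \emph{The Drinfeld--Grinberg--Kazhdan theorem for formal schemes and singularity theory}, Confluentes Math. 9 (2017).

\bibitem[BS2]{BS2} D.~Bourqui, J.~Sebag, \emph{The minimal formal models of curve singularities}, Internat. J. Math. 28 (2017).

\bibitem[BNS]{BNS} A.~Bouthier, B.~C.~Ng\^o, Y.~Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016).

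\bibitem[CP]{CP} V.~Chari, A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

\bibitem[CdFD]{CdFD} C.~Chiu, T.~de~Fernex, R.~Docampo, \emph{Embedding codimension of the space of arcs}, Forum Math. Pi 10 (2022).

\bibitem[CE]{CE} T.~Chmutova, P.~Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory 7 (2003).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[Du]{Du} C.~Dunkl, \emph{Intertwining operators and polynomials associated with the symmetric group}, Monatsh. Math. 126 (1998).

\bibitem[EGL]{EGL} P.~Etingof, E.~Gorsky, I.~Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015).

\bibitem[FGS]{FGS} B.~Fantechi, L.~G\"ottsche, D.~van~Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).

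\bibitem[FS]{FS} B.~Feigin, A.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994).

\bibitem[Go]{Go} E.~Gorsky, \emph{Arc spaces and DAHA representations}, Selecta Math. 19 (2013).

\bibitem[GK]{GK} M.~Grinberg, D.~Kazhdan, \emph{Versal deformations of formal arcs}, Geom. Funct. Anal. 10 (2000).

\bibitem[OY]{OY} A.~Oblomkov, Z.~Yun, \emph{The cohomology ring of certain compactified Jacobians}, arXiv:1710.05391.

\bibitem[Pi]{Pi} J.~Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007).

\bibitem[Wi]{Wi} S.~Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type A}, Adv. Math. 314 (2017).

\bibitem[Za]{Za} O.~Zariski, \emph{Characterization of plane algebroid curves whose module of differentials has maximum torsion}, Proc. Nat. Acad. Sci. U.S.A. 56 (1966).

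\end{thebibliography}
\end{document}
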